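# A direct proof of the formula for the q-Dynkin operator on the descent algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grinberg and Vassilieva expanded the product of the $q$-deformed Dynkin operator with an arbitrary element of the $\mathbf B$-basis of Solomon's descent algebra. Their proof uses Solomon's Mackey formula and a sign-reversing involution on integer matrices. A second proof uses the internal product of noncommutative symmetric functions. We prove the formula directly from the definitions, over any commutative ring and for every $q$. The proof needs only inclusion–exclusion and one observation: the order of two letters in a V-permutation is decided by the side on which the larger letter lies.

## 1. The theorem

Let $n\ge1$, let $\mathbf k$ be a commutative ring, and let $q\in\mathbf k$. Write $[n]=\{1,\dots,n\}$ and $[m]_x=1+x+\dots+x^{m-1}$. We write permutations as words $w=w_1\cdots w_n$ and multiply them by $(uv)(j)=u(v(j))$. The descent set of $w$ is $\operatorname{Des}(w)=\{j\in[n-1]:w_j>w_{j+1}\}$.

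For $I\subseteq[n-1]$, put
$$
\mathbf B_I=\sum_{\operatorname{Des}(w)\subseteq I}w\ \in\ \mathbf kS_n .
$$
These elements form a basis of Solomon's descent algebra [9].

A *V-permutation* is a permutation that decreases until it reaches the letter $1$ and then increases. The *$q$-deformed Dynkin operator* of Calderbank, Hanlon and Sundaram [3] is
$$
\mathbf V_n^{(q)}=\sum_{v\text{ a V-permutation}}(-q)^{v^{-1}(1)-1}\,v .
$$

Fix $I=\{i_1<\dots<i_{r-1}\}\subseteq[n-1]$, and set $i_0=0$ and $i_r=n$. Cutting after each element of $I$ divides the positions $1,\dots,n$ into $r=|I|+1$ *blocks*, of lengths $\alpha_s=i_s-i_{s-1}$.

A set $K$ with $I\subseteq K\subseteq[n-1]$ cuts the blocks further. Let $\lambda_s=\lambda_s(K)$ be the length of the last piece of the $s$-th block. Thus $i_s-\lambda_s$ is the largest element of $K\cup\{0\}$ that is less than $i_s$. The sequence $(\lambda_1,\dots,\lambda_r)$ is denoted $\overline{K|I}$ in [6].

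**Theorem.** *For every $q\in\mathbf k$ and every $I\subseteq[n-1]$,*
$$
\mathbf V_n^{(q)}\mathbf B_I=(1-q)^{|I|}\sum_{I\subseteq K\subseteq[n-1]}(-1)^{|K\setminus I|}\prod_{s=1}^r\bigl(q^{\alpha_s-\lambda_s}+\dots+q^{\alpha_s-1}\bigr)\,\mathbf B_K. \tag{1}
$$
*In particular, the coefficient $[\mathbf B_K]\,\mathbf V_n^{(q)}\mathbf B_I$ is $0$ if $I\not\subseteq K$. If $I\subseteq K$ and $q$ is invertible, then*
$$
[\mathbf B_K]\,\mathbf V_n^{(q)}\mathbf B_I=(-1)^{|K|}\,q^{n-1}\,(1-q^{-1})^{|I|}\prod_{s=1}^r[\lambda_s]_{q^{-1}}. \tag{2}
$$

The last two assertions are the main theorem of Grinberg and Vassilieva [6, Theorem 2]. Formula (1) is its polynomial form.

## 2. Earlier proofs and what is new

I know of two earlier proofs for general $q$.

**The Mackey formula proof** [6]. Solomon's Mackey formula expresses the coefficients of $\mathbf B_J\mathbf B_I$ as numbers of nonnegative integer matrices. Grinberg and Vassilieva split $\mathbf V_n^{(q)}$ into descent classes and obtain a signed count of matrices for each class. They cancel most matrices by an involution that splits and merges columns, and they classify the survivors. This gives an alternating sum [6, Theorem 1], and a further summation gives (2).

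**The noncommutative symmetric function proof.** As noted in [6], the theorem also follows from results of Krob, Leclerc and Thibon [8, Theorem 4.17, Definition 5.1, Propositions 5.2 and 5.30]. One identifies $(1-q)\mathbf V_n^{(q)}$ with $S_n((1-q)A)$ and applies
$$
F((1-q)A)=F(A)*\sigma_1((1-q)A),
$$
where the internal product $*$ is opposite to the product of the descent algebra. One then expands and cancels a factor $1-q$. This deduction is short once the theory is available. The work lies in the displayed identity, which rests on the compatibility of $*$ with the Hopf algebra structure, a form of the Mackey formula.

**Related results.** For $q=1$, the vanishing of $\mathbf V_n^{(1)}\mathbf B_I$ for $I\ne\varnothing$ is classical. See [5, Theorem 2.1], and [7, §4.2] for a recent account. Blessenohl and Laue [2] studied products with V-permutations by direct combinatorics. The product of $\mathbf V_n^{(q)}$ with a descent class is expanded in descent classes in [8, Proposition 5.41], by a formula involving peak sets. Bergeron, Hivert and Thibon [1, §2] attribute the underlying formula to Blessenohl and Laue.

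**What is new.** The contribution of this note is the two-step proof of (1) in Section 3. Step 1 reads off the coefficient of each permutation in $\mathbf V_n^{(q)}\mathbf B_I$. Step 2 applies inclusion–exclusion to the descents outside $I$. All terms in the resulting sum for a given $\mathbf B_K$ have the same sign, so the product in (1) appears at once.

The proof uses no Mackey formula, involution, Hopf algebra or division. It does not use Solomon's theorem that the $\mathbf B_I$ span a subalgebra.

I do not claim the intermediate identity (5) as new, since it can also be deduced from [8]. The encoding of V-permutations by subsets is standard. Counting forced and free choices, as in Step 1, is a familiar device for enriched $P$-partitions [10] and shelf shuffles [4]. No result from these works is used in the proof.

## 3. The proof

Call a set $T\subseteq[n-1]\setminus I$ *initial* if it consists of an initial segment of each block:
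$$
T=\bigcup_{s=1}^r\{i_{s-1}+1,\dots,i_{s-1}+t_s\},\qquad 0\le t_s\le\alpha_s-1. \tag{3}
$$
Thus $\operatorname{Des}(w)\setminus I$ is initial exactly when, within each block, all descents of $w$ come before all ascents. Equivalently, no block contains a *peak* $w_{j-1}<w_j>w_{j+1}$, with all three positions in that block.

### Step 1: the coefficient of a permutation

For $S\subseteq\{2,\dots,n\}$, let $v_S$ list the letters of $S$ in decreasing order and then the remaining letters of $[n]$ in increasing order. Each V-permutation arises exactly once, so $\mathbf V_n^{(q)}=\sum_S(-q)^{|S|}v_S$. By construction, for letters $a<b$,
$$
b\text{ precedes }a\text{ in }v_S\iff b\in S. \tag{4}
$$

Fix $w\in S_n$. Its coefficient in $\mathbf V_n^{(q)}\mathbf B_I$ is the sum of $(-q)^{|S|}$ over all $S$ with $\operatorname{Des}(v_S^{-1}w)\subseteq I$. This inclusion says that $w_j$ precedes $w_{j+1}$ in $v_S$ for every $j\in[n-1]\setminus I$. By (4), each such $j$ imposes one condition, on the larger of the two letters:
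$$
w_j\in S\quad\text{if }w_j>w_{j+1},\qquad\qquad w_{j+1}\notin S\quad\text{if }w_j<w_{j+1}.
$$

A letter receives two conditions exactly when it is the top of a peak inside a block. The two conditions then contradict each other, and the coefficient of $w$ is $0$.

If no block contains a peak, the $n-1-|I|$ conditions concern distinct letters of $\{2,\dots,n\}$. They force $|\operatorname{Des}(w)\setminus I|$ of these letters into $S$ and the others out. The remaining $|I|$ letters of $\{2,\dots,n\}$ are free, and each contributes a factor $1-q$. Hence
$$
\mathbf V_n^{(q)}\mathbf B_I=(1-q)^{|I|}\sum_{T\text{ initial}}(-q)^{|T|}\,\mathbf E_T,
\qquad\text{where}\quad
\mathbf E_T=\sum_{\operatorname{Des}(w)\setminus I=T}w. \tag{5}
$$

### Step 2: inclusion–exclusion

For every $T\subseteq[n-1]\setminus I$ we have $\mathbf B_{I\cup T}=\sum_{L\subseteq T}\mathbf E_L$. Therefore $\mathbf E_T=\sum_{L\subseteq T}(-1)^{|T|-|L|}\,\mathbf B_{I\cup L}$, and (5) becomes
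$$
\mathbf V_n^{(q)}\mathbf B_I=(1-q)^{|I|}\sum_{L\subseteq[n-1]\setminus I}(-1)^{|L|}\Biggl(\sum_{\substack{T\text{ initial}\\ T\supseteq L}}q^{|T|}\Biggr)\mathbf B_{I\cup L}.
$$

Put $K=I\cup L$. The set (3) contains $L$ exactly when $i_{s-1}+t_s\ge i_s-\lambda_s$ for every $s$. So the $t_s$ range independently from $\alpha_s-\lambda_s$ to $\alpha_s-1$. Since $|T|=t_1+\dots+t_r$, the inner sum is the product in (1). This proves (1).

If $q$ is invertible, that product equals $q^{n-1-|I|}\prod_s[\lambda_s]_{q^{-1}}$. Since $(-1)^{|I|}(1-q)^{|I|}q^{-|I|}=(1-q^{-1})^{|I|}$, formula (2) follows. ∎

## 4. Examples and by-products

Nothing in this section is needed for the theorem.

**An example of Step 1.** Take $n=6$, $I=\{3\}$ and $w=524\,|\,316$. The conditions are $5,3\in S$ and $4,6\notin S$, while the letter $2$ is free. The two admissible V-permutations are $531246$ and $532146$. Their total weight is $q^2-q^3=(1-q)(-q)^2$.

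**An example of the theorem.** Take $n=3$ and $I=\{2\}$. Then
$$
\mathbf V_3^{(q)}=123-q\,(213+312)+q^2\,321,\qquad \mathbf B_{\{2\}}=123+132+231.
$$
Direct multiplication gives
$$
\begin{aligned}
\mathbf V_3^{(q)}\mathbf B_{\{2\}}&=(1-q)\bigl((123+132+231)-q\,(213+312+321)\bigr)\\
&=(1-q)\bigl((1+q)\,\mathbf B_{\{2\}}-q\,\mathbf B_{\{1,2\}}\bigr).
\end{aligned}
$$
The first line is (5), and the second is (1).

**The other theorem of [6].** The result that Grinberg and Vassilieva prove by their involution now follows by comparing coefficients. Let $\mathbf D_J$ be the sum of the permutations with descent set $J$. For $U\subseteq[r]$, write $\lambda_U=\sum_{s\in U}\lambda_s$.

**Corollary** ([6, Theorem 1]). *For $1\le k\le n$ and $I\subseteq K\subseteq[n-1]$,*
$$
[\mathbf B_K]\,\mathbf D_{[k-1]}\mathbf B_I=(-1)^{k+|K|}\sum_{\substack{U\subseteq[r]\\ \lambda_U>n-k}}(-1)^{|U|}.
$$

*Proof.* The claim is an identity with integer coefficients, so we may work over $\mathbb Z[q,q^{-1}]$ with $q$ an indeterminate. Put $x=q^{-1}$. Then
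$$
(1-x)^{r-1}\prod_{s=1}^r[\lambda_s]_x=-\sum_{U\subseteq[r]}(-1)^{|U|}[\lambda_U]_x .
$$
Indeed, multiplying either side by $1-x$ gives $\prod_s(1-x^{\lambda_s})$, because $\sum_U(-1)^{|U|}=0$. So (2) reads
$$
[\mathbf B_K]\,\mathbf V_n^{(q)}\mathbf B_I=(-1)^{|K|+1}\sum_{U\subseteq[r]}(-1)^{|U|}\,q^{n-1}[\lambda_U]_{q^{-1}} .
$$
The V-permutations with $1$ in position $k$ are exactly the permutations with descent set $[k-1]$. Hence $\mathbf V_n^{(q)}=\sum_{k=1}^n(-q)^{k-1}\mathbf D_{[k-1]}$. The coefficient of $q^{k-1}$ in $q^{n-1}[\lambda_U]_{q^{-1}}$ is $1$ if $\lambda_U>n-k$ and $0$ otherwise. Comparing coefficients of $q^{k-1}$ proves the claim. ∎

**One parameter for each letter.** Step 1 never uses that the letters have equal weights. Given $q_2,\dots,q_n\in\mathbf k$, put
$$
\mathbf V=\sum_{S\subseteq\{2,\dots,n\}}\Bigl(\prod_{b\in S}(-q_b)\Bigr)v_S .
$$
The coefficient of $w$ in $\mathbf V\mathbf B_I$ is again $0$ if some block contains a peak. Otherwise the free letters are the smallest letters of $w$ in the individual blocks, other than $1$. If $M$ is the set of these $|I|$ letters, the coefficient is
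$$
\prod_{b\in M}(1-q_b)\prod_{j\in\operatorname{Des}(w)\setminus I}(-q_{w_j}).
$$
In general $\mathbf V$ lies outside the descent algebra. For $n=3$, the permutations $213$ and $312$ have the same descent set but have coefficients $-q_2$ and $-q_3$. Step 1 therefore also computes products to which the Mackey formula does not apply.
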